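\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Endol}{endol}
\newcommand{\Mod}{\hbox{-}{\rm Mod}}
\newcommand{\fmod}{\hbox{-}{\rm mod}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FF}{\widetilde{\mathcal{F}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Pone}{\mathcal{P}^1}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\hL}{\widehat{\Lambda}}

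\begin{document}
\title{\bf Modules filtered by standard modules\\ as a matrix problem without relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\thefootnote}{}
\footnote{2020 \emph{Mathematics Subject Classification}: 16G60, 16G10, 16E40.}
\footnote{\emph{Keywords and phrases}: quasi-hereditary algebras, standardly stratified algebras, torsion classes, representation equivalences, ditalgebras, generic modules.}

\begin{abstract}
We prove that every standardly stratified algebra $\Lambda$ is a quotient of a standardly stratified algebra $\hL$ which has the same standard modules, now of projective dimension at most one, and the same classification of modules with a proper costandard filtration. Thus $\F(\nb)$ is the image of a torsion class under an exact representation equivalence, which also matches the generic modules. In particular, for every quasi-hereditary algebra, of any representation type, the classification of the modules filtered by standard modules is an open part of one finite matrix problem without relations. The tame-wild dichotomy for these categories then follows from a theorem of Drozd and Greuel.
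\end{abstract}

\section{Introduction}

We work over an algebraically closed field $k$. For a finite-dimensional $k$-algebra $\Lambda$, we write $\Lambda\Mod$ for the category of all left modules and $\Lambda\fmod$ for that of the finite-dimensional ones.

The theorems of Drozd and Crawley-Boevey on tame algebras and their generic modules, see \cite{D}, \cite{CB1} and \cite{CB2}, have a common starting point. A module is determined by its minimal projective presentation, and a presentation is a matrix whose entries satisfy no equations. So the classification of modules is a matrix problem \emph{without relations}, and the reduction algorithm applies to it.

For the category $\F(\Delta)$ of modules filtered by the standard modules of a quasi-hereditary algebra, this starting point has been missing. Koenig, K\"ulshammer and Ovsienko described $\F(\Delta)$ in \cite{KKO} by a bocs \emph{with relations}, which come from $\Ext^2(\Delta,\Delta)$. The classical theorems do not cover such bocses, and K\"ulshammer asked in \cite{K} whether the tame-wild dichotomy holds for $\F(\Delta)$. Bautista, P\'erez and Salmer\'on proved it in \cite{BPS1} by developing a reduction theory for ditalgebras with relations, and they applied this theory to generic modules in \cite{BPS2}. Their method assumes that the category is not wild, and it disposes of the relations by a sequence of reductions which depends on a bound for the dimension.

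We show that, for quasi-hereditary algebras, the relations can be removed once and for all, in all dimensions and for every representation type. The natural setting for the argument is the category $\F(\nb)$ of a standardly stratified algebra. We begin with the terminology.

\begin{definition}\label{D:strat}
Let $1=e_1+\cdots+e_n$ be a decomposition of the unit of $\Lambda$ into orthogonal idempotents, not necessarily primitive, such that no two of the modules $\Lambda e_i$ have a common non-zero direct summand. Set $\varepsilon_i=e_i+\cdots+e_n$, $\varepsilon_{n+1}=0$, and
$$\Omega_i=\Lambda\varepsilon_{i+1}\Lambda e_i,\qquad \Delta_i=\Lambda e_i/\Omega_i,\qquad \Delta=\Delta_1\oplus\cdots\oplus\Delta_n.$$
The $\Delta_i$ are the \emph{standard modules}. Let $\F(\Delta_{>i})$ be the smallest subcategory of $\Lambda\fmod$ which contains $0$ and the $\Delta_l$ with $l>i$, and is closed under extensions and direct summands. Define $\F(\Delta_{\geq i})$ and $\F(\Delta)$ in the same way. We call $\Lambda$ \emph{stratified} iff $\Omega_i\in\F(\Delta_{>i})$, for all $i$. In this case, we put
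$$\FF(\nb)=\{M\in\Lambda\Mod\mid \Ext^1_\Lambda(\Delta,M)=0\},\qquad \F(\nb)=\FF(\nb)\cap\Lambda\fmod.$$
We add the algebra as a subscript when necessary.
\end{definition}

The stratified algebras are the pre-standardly stratified algebras of \cite{BPS2}, so they include the standardly stratified ones. It is well known that $\F(\Delta)$ and $\F(\nb)$ consist of the modules filtered by indecomposable standard modules and by proper costandard modules, respectively; see \cite{DR}, \cite{AHLU} and \cite{F}. The algebra is \emph{quasi-hereditary} iff every $\End_\Lambda(\Delta_i)$ is semisimple, and then $\F(\nb)=\F(\nabla)$. At the other extreme, every algebra is stratified with $n=1$, and then $\F(\nb)=\Lambda\fmod$.

\begin{definition}
A $k$-linear functor is a \emph{representation equivalence} iff it is full, dense, and reflects isomorphisms. The \emph{endolength} $\Endol(M)$ of a module $M$ is its length over its endomorphism ring. A \emph{generic module for} $\F(\nb)$ is an infinite-dimensional indecomposable module of finite endolength in $\FF(\nb)$.
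\end{definition}

Our first main result is the following.

\begin{theorem}\label{T:main}
Let $\Lambda$ be a stratified algebra. Then there are a finite-dimensional stratified algebra $\hL$ and a surjection $\hL\to\Lambda$ with nilpotent kernel such that the following statements hold, where $\T=\F_{\hL}(\nb)$ and $\widetilde{\T}=\FF_{\hL}(\nb)$.
\begin{enumerate}
\item The standard modules of $\hL$ are those of $\Lambda$, and they have projective dimension at most one over $\hL$. Thus $\T$ is a torsion class in $\hL\fmod$.
\item The functor $\Phi=\Hom_{\hL}(\Lambda,-)$ restricts to exact representation equivalences
$$\widetilde{\T}\longrightarrow\FF_\Lambda(\nb)\quad\hbox{ and }\quad \T\longrightarrow\F_\Lambda(\nb).$$
The morphisms of $\widetilde{\T}$ annihilated by $\Phi$ form a nilpotent ideal. For $M,N\in\widetilde{\T}$ and $t\geq1$, we have $\Ext^t_{\hL}(M,N)\cong\Ext^t_\Lambda(\Phi M,\Phi N)$.
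\item There is a constant $c$ such that, for every $M\in\widetilde{\T}$,
\begin{gather*}
\dim_k\Phi M\leq\dim_kM\leq c\dim_k\Phi M,\\
\Endol(\Phi M)\leq\Endol(M)\leq c\Endol(\Phi M).
\end{gather*}
\item The functor $\Phi$ gives a bijection between the isoclasses of generic modules for $\T$ and those for $\F_\Lambda(\nb)$. It maps almost split sequences of $\T$ to almost split sequences of $\F_\Lambda(\nb)$.
\end{enumerate}
\end{theorem}

By duality, the category $\F(\Delta)$ of any quasi-hereditary algebra is the image of a torsion-free class under an exact representation equivalence.

For a finite-dimensional algebra $\Sigma$, let $\Pone(\Sigma)$ be the category of morphisms $q:Q_1\to Q_0$ between finitely generated projective $\Sigma$-modules with image in $\rad Q_0$. We write $|q|=\dim_kQ_1+\dim_kQ_0$. This is Drozd's matrix problem. It is equivalent to the category of finite-dimensional modules over a free triangular ditalgebra, or bocs, with no relations; see \cite{D}, \cite{CB1} and \cite{BSZ}. The next notion is due to Drozd and Greuel \cite{DG}.

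\begin{definition}
A full subcategory $\Op$ of $\Pone(\Sigma)$ is \emph{open} iff it is closed under isomorphisms, direct sums and direct summands, and its objects form a Zariski open subset of each vector space $\Hom_\Sigma(Q_1,\rad Q_0)$.
\end{definition}

\begin{theorem}\label{T:matrix}
Let $\mathcal C$ be one of the following categories:
\begin{enumerate}
\item the category $\F(\nb)$ of a stratified algebra;
\item the category of modules filtered by finite-dimensional modules $\Theta_1,\ldots,\Theta_n$ over a finite-dimensional algebra, where $\End(\Theta_i)=k$, $\Hom(\Theta_i,\Theta_j)=0$ for $i>j$, and $\Ext^1(\Theta_i,\Theta_j)=0$ for $i\geq j$. This includes $\F(\Delta)$ for every quasi-hereditary algebra.
\end{enumerate}
Then there are a finite-dimensional algebra $\Sigma$, an open subcategory $\Op$ of $\Pone(\Sigma)$, and a full and dense functor $\Psi:\Op\to\mathcal C$ which annihilates only finitely many indecomposable objects, up to isomorphism. It induces a bijection from the isoclasses of the remaining indecomposables $q$ onto those of the indecomposables of $\mathcal C$, and the ratios $|q|/\dim_k\Psi q$ lie between two positive constants.
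\end{theorem}

\begin{corollary}\label{C:dich}
For every stratified algebra, $\F(\nb)$ is either tame or wild, and not both. It is tame, wild, or generically tame iff the torsion class $\T$ is so.
\end{corollary}

For quasi-hereditary algebras, the first statement is, up to duality, the dichotomy theorem of \cite{BPS1}. Here it follows from \cite{DG} with no reduction of ditalgebras with relations. The categories $\F(\nb)$ of other stratified algebras are not treated in \cite{BPS1} or \cite{BPS2}. On the other hand, those articles cover $\F(\Delta)$ for arbitrary homological systems, where the $\Delta_i$ may have non-scalar endomorphisms. We do not obtain (\ref{T:matrix}) in that generality, see (\ref{R:limits}).

Quasi-hereditary algebras whose standard modules have projective dimension at most one were studied by Dlab and Ringel \cite{DR}, who showed that they are exactly those for which $\F(\nabla)$ is closed under factor modules. They are called \emph{left strongly quasi-hereditary} in \cite{R2}, where it is pointed out that the algebras of Lie theory cannot be expected to be of this kind. Br\"ustle and Hille \cite{BH}, and Hille and Vossieck \cite{HV}, associated such algebras to certain bimodule problems. Theorem (\ref{T:main}) shows that this special class already contains the classification problem for $\F(\nabla)$ over every quasi-hereditary algebra.

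The idea of the proof is to remove the relations of the \emph{other} category. In \S2 we annihilate $\Ext^2(\Delta,\Delta)$ by a sequence of square-zero extensions with kernels of the form $\Hom_k(\Delta_i,\Delta_j^r)$. Lifting modules along a square-zero extension is a classical problem, with obstructions in $\Ext^2$ for objects and in $\Ext^1$ for morphisms; compare \cite{ADS}. We show in \S3 that, for these particular kernels, all the obstructions vanish on $\FF(\nb)$. In \S4 we apply Drozd's passage to presentations to the resulting torsion class, and in \S5 we treat families of modules. Sections 2 and 3 are valid over any field.

\section{Elementary extensions of stratified algebras}

In this section $\Lambda$ is a stratified algebra, with the notation of (\ref{D:strat}). We write $\Omega X$ for the kernel of the projective cover of $X$. The facts in the first lemma are standard, and we include the short arguments.

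\begin{lemma}\label{L:basic}
The following holds.
\begin{enumerate}
\item If $X\in\F(\Delta_{\geq i})$, then the projective cover of $X$ lies in $\add(\Lambda\varepsilon_i)$ and $\Omega X\in\F(\Delta_{>i})$.
\item $\Ext^t_\Lambda(\Delta_i,\Delta_j)=0$, for $t\geq1$ and $i\geq j$.
\item If $M\in\FF(\nb)$ and $X$ is a possibly infinite direct sum of modules in $\F(\Delta)$, then $\Ext^t_\Lambda(X,M)=0$, for all $t\geq1$.
\item If $\Ext^2_\Lambda(\Delta,\Delta)=0$, then $\pd_\Lambda X\leq1$, for all $X\in\F(\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): The claim holds for $\Delta_l$ with $l\geq i$, by the definition of a stratified algebra. It passes to direct summands and, by the horseshoe lemma, to extensions.

\medskip
\noindent(2): By (1), the terms of positive degree in the minimal projective resolution of $\Delta_i$ lie in $\add(\Lambda\varepsilon_{i+1})$. For $j\leq i$, we have $\varepsilon_{i+1}\Delta_j=0$.

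\medskip
\noindent(3): We may assume that $X\in\F(\Delta)$. The case $t=1$ is clear. The others follow by induction, since $\Omega X\in\F(\Delta)$.

\medskip
\noindent(4): The functor $\Ext^2_\Lambda$ vanishes on pairs of modules in $\F(\Delta)$. Therefore $\Ext^1_\Lambda(\Omega X,\Omega^2X)\cong\Ext^2_\Lambda(X,\Omega^2X)=0$, and $\Omega X$ is projective.
\end{proof}

\begin{definition}\label{D:elem}
Let $1\leq i<j\leq n$. An \emph{elementary extension of $\Lambda$ of type $(i,j)$} is a surjection of algebras $\pi:\Lambda'\to\Lambda$ whose kernel $I$ satisfies $I^2=0$ and
$$I\cong\Hom_k(\Delta_i,V),\quad\hbox{where } V=\Delta_j^r \hbox{ for some } r\geq0.$$
This is an isomorphism of $\Lambda$-$\Lambda$-bimodules, for the structure $(afb)(u)=af(bu)$.
\end{definition}

Given such an extension, we lift $1=e_1+\cdots+e_n$ to a decomposition of the unit of $\Lambda'$ into orthogonal idempotents, denoted by the same letters. We write $\Omega'_l$ and $\Delta'_l$ for the corresponding $\Lambda'$-modules. Every $\Lambda$-module is regarded as a $\Lambda'$-module through $\pi$.

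\begin{lemma}\label{L:strat}
Let $\Lambda'\to\Lambda$ be an elementary extension of type $(i,j)$. Then $\Lambda'$ is stratified and $\Delta'_l=\Delta_l$, for all $l$. We have $\Lambda'\varepsilon_{i+1}=\Lambda\varepsilon_{i+1}$ and $\Lambda\in\F_{\Lambda'}(\Delta)$. Moreover, there are exact sequences of $\Lambda'$-modules
$$0\longrightarrow Ie_l\longrightarrow\Omega'_l\longrightarrow\Omega_l\longrightarrow0,$$
where $Ie_l$ is a direct sum of copies of $\Delta_j$, and is zero for $l>i$.
\end{lemma}

\begin{proof}
As a left module, $Ie_l\cong\Hom_k(e_l\Delta_i,V)$ is a direct sum of copies of $\Delta_j$. For $l>i$, we have $e_l\Delta_i=0$, so $Ie_l=0$ and $\Lambda'e_l=\Lambda e_l$. For $l\leq i$, we use that $\Delta_j$ is generated by $e_j\Delta_j$ and that $j>l$, to get
$$Ie_l=\Lambda'e_jIe_l\subseteq\Lambda'\varepsilon_{l+1}\Lambda'e_l=\Omega'_l.$$
Since $\pi(\Omega'_l)=\Omega_l$, we obtain in both cases the exact sequence and the equality $\Delta'_l=\Delta_l$.

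Clearly $\F_\Lambda(\Delta_{>l})\subseteq\F_{\Lambda'}(\Delta_{>l})$. So both ends of the sequence lie in $\F_{\Lambda'}(\Delta_{>l})$, and $\Lambda'$ is stratified. Finally, $\Lambda\in\F_\Lambda(\Delta)\subseteq\F_{\Lambda'}(\Delta)$.
\end{proof}

An elementary extension may create new classes in $\Ext^2(\Delta,\Delta)$. The next lemma gives the control on them that we need.

\begin{lemma}\label{L:kill}
For every pair $i<j$, there is an elementary extension $\Lambda'\to\Lambda$ of type $(i,j)$ such that:
\begin{enumerate}
\item $\Ext^2_{\Lambda'}(\Delta_a,\Delta_b)\cong\Ext^2_\Lambda(\Delta_a,\Delta_b)$, for $a>i$ and all $b$;
\item the natural map $\Ext^2_\Lambda(\Delta_i,\Delta_b)\to\Ext^2_{\Lambda'}(\Delta_i,\Delta_b)$ is surjective, for $b\leq j$;
\item $\Ext^2_{\Lambda'}(\Delta_i,\Delta_j)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a basis $\xi_1,\ldots,\xi_r$ of $\Ext^2_\Lambda(\Delta_i,\Delta_j)$. Put $V=\Delta_j^r$, $I=\Hom_k(\Delta_i,V)$, and $\xi=(\xi_1,\ldots,\xi_r)\in\Ext^2_\Lambda(\Delta_i,V)$. The bar resolution of $\Delta_i$ identifies $\Ext^*_\Lambda(\Delta_i,V)$ with the cohomology of the Hochschild complex $\Hom_k(\Lambda^{\otimes *},I)$, compatibly with morphisms of algebras; see \cite[Ch.~IX]{CE}. Represent $\xi$ by a normalized cocycle $\gamma:\Lambda\otimes_k\Lambda\to I$, and define $\Lambda'=\Lambda\oplus I$ with the product
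$$(x,f)(y,g)=(xy,\ xg+fy+\gamma(x,y)).$$
The projection $\pi:\Lambda'\to\Lambda$ is an elementary extension of type $(i,j)$.

\medskip
\noindent(1): Let $X\in\F_\Lambda(\Delta_{>i})$. By (\ref{L:basic})(1), the terms of its minimal projective resolution over $\Lambda$ lie in $\add(\Lambda\varepsilon_{i+1})$. By (\ref{L:strat}), this is also a projective resolution over $\Lambda'$. Hence the natural map
\begin{equation}\tag{$*$}
\Ext^t_\Lambda(X,Y)\longrightarrow\Ext^t_{\Lambda'}(X,Y)
\end{equation}
is bijective, for every $\Lambda$-module $Y$ and every $t$. Now take $X=\Delta_a$.

\medskip
\noindent(2): The map $\pi$ gives a morphism from the sequence $0\to\Omega'_i\to\Lambda'e_i\to\Delta_i\to0$ to the sequence $0\to\Omega_i\to\Lambda e_i\to\Delta_i\to0$. By naturality of the connecting isomorphisms, the map in (2) is identified with the composition
$$\Ext^1_\Lambda(\Omega_i,\Delta_b)\longrightarrow\Ext^1_{\Lambda'}(\Omega_i,\Delta_b)\longrightarrow\Ext^1_{\Lambda'}(\Omega'_i,\Delta_b).$$
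The first arrow is bijective, by $(*)$. By the exact sequence in (\ref{L:strat}), the cokernel of the second one embeds in $\Ext^1_{\Lambda'}(Ie_i,\Delta_b)$. This group vanishes by (\ref{L:basic})(2) for $\Lambda'$, because $Ie_i$ is a sum of copies of $\Delta_j$ and $j\geq b$.

\medskip
\noindent(3): Consider the linear map $h:\Lambda'\to I$ with $h(x,f)=f$. The formula for the product gives
$$z\,h(w)-h(zw)+h(z)\,w=-\gamma(\pi z,\pi w),\quad\hbox{for } z,w\in\Lambda'.$$
So $\gamma$ becomes a coboundary over $\Lambda'$. Therefore every $\xi_s$ maps to zero in $\Ext^2_{\Lambda'}(\Delta_i,\Delta_j)$, and this group vanishes by (2).
\end{proof}

\begin{proposition}\label{P:tower}
There is a sequence of $m=n(n-1)/2$ elementary extensions
$$\hL=\Lambda_m\longrightarrow\cdots\longrightarrow\Lambda_1\longrightarrow\Lambda_0=\Lambda$$
such that every module in $\F_{\hL}(\Delta)$ has projective dimension at most one.
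\end{proposition}

\begin{proof}
Let $i$ run through $n-1,n-2,\ldots,1$ and, for each $i$, let $j$ run through $i+1,\ldots,n$. For each pair $(i,j)$, apply (\ref{L:kill}) to the last algebra obtained.

We claim that, after the step $(i,j)$, the group $\Ext^2(\Delta_a,\Delta_b)$ vanishes whenever $a>i$, and whenever $a=i$ and $b\leq j$. For $b\leq a$ this is (\ref{L:basic})(2). The pair $(i,j)$ is covered by (\ref{L:kill})(3). Each remaining pair was treated at an earlier step, and its group stays zero by (\ref{L:kill})(1) and (2).

After the last step we have $\Ext^2_{\hL}(\Delta,\Delta)=0$, and (\ref{L:basic})(4) applies.
\end{proof}

\section{Lifting filtered modules and generic modules}

We fix an elementary extension $\Lambda'\to\Lambda$ of type $(i,j)$, with kernel $I=\Hom_k(\Delta_i,V)$. We abbreviate $\FF=\FF_\Lambda(\nb)$ and $\FF'=\FF_{\Lambda'}(\nb)$. For a $\Lambda'$-module $M$ and a $\Lambda$-module $X$, we consider the $\Lambda$-modules
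$$\phi M=\{m\in M\mid Im=0\}=\Hom_{\Lambda'}(\Lambda,M),\qquad W(X)=\Hom_\Lambda(I,X).$$
The first item of the next lemma is the reason for our choice of $I$.

\begin{lemma}\label{L:W}
\begin{enumerate}
\item There is a natural isomorphism $W(X)\cong\Delta_i\otimes_k\Hom_\Lambda(V,X)$. Thus $W(X)$ is a direct sum of copies of $\Delta_i$.
\item For every $\Lambda'$-module $M$, there is a natural exact sequence of $\Lambda'$-modules
$$0\longrightarrow\phi M\longrightarrow M\stackrel{\mu_M}{\longrightarrow}W(\phi M)\longrightarrow\Ext^1_{\Lambda'}(\Lambda,M)\longrightarrow0,$$
where $\mu_M(m)(f)=fm$, for $m\in M$ and $f\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Write $\Delta_i^*$ for the $k$-dual of $\Delta_i$. Then $I\cong V\otimes_k\Delta_i^*$ as a bimodule, so
$$W(X)\cong\Hom_k(\Delta_i^*,\Hom_\Lambda(V,X))\cong\Delta_i\otimes_k\Hom_\Lambda(V,X).$$

\noindent(2): Apply $\Hom_{\Lambda'}(-,M)$ to the sequence of bimodules $0\to I\to\Lambda'\to\Lambda\to0$. Since $I^2=0$, every morphism $I\to M$ has its image in $\phi M$. Hence $\Hom_{\Lambda'}(I,M)=W(\phi M)$.
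\end{proof}

\begin{lemma}\label{L:crit}
A $\Lambda'$-module $M$ lies in $\FF'$ iff $\mu_M$ is surjective and $\phi M\in\FF$. In this case,
$$\Ext^t_{\Lambda'}(Y,M)\cong\Ext^t_\Lambda(Y,\phi M),$$
for every $\Lambda$-module $Y$ and every $t\geq0$. The functor $\phi:\FF'\to\FF$ is exact.
\end{lemma}

\begin{proof}
Assume that $M\in\FF'$. Since $\Lambda\in\F_{\Lambda'}(\Delta)$, we get from (\ref{L:basic})(3) that $\Ext^t_{\Lambda'}(\Lambda,M)=0$, for all $t\geq1$. So $\mu_M$ is surjective, and $\phi$ is exact on $\FF'$.

The functor $\phi$ is right adjoint to the exact inclusion of $\Lambda\Mod$ in $\Lambda'\Mod$, so it preserves injectives. By the vanishing just noted, it maps an injective resolution of $M$ to an injective resolution of $\phi M$. The adjunction now gives the displayed isomorphisms. Taking $Y=\Delta$ and $t=1$, we obtain $\phi M\in\FF$.

Conversely, assume that $\mu_M$ is surjective and $\phi M\in\FF$. Take an exact sequence $0\to M\to E\to\Delta\to0$ of $\Lambda'$-modules. Since $\Ext^1_{\Lambda'}(\Lambda,M)=0$ and $\phi\Delta=\Delta$, the sequence of $\Lambda$-modules $0\to\phi M\to\phi E\to\Delta\to0$ is exact. It splits because $\phi M\in\FF$, and a section $\Delta\to\phi E\subseteq E$ splits the first sequence.
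\end{proof}

\begin{proposition}\label{P:full}
The functor $\phi:\FF'\to\FF$ is full, and the composition of any two morphisms annihilated by $\phi$ is zero. For $M,N\in\FF'$ and $t\geq1$, we have $\Ext^t_{\Lambda'}(M,N)\cong\Ext^t_\Lambda(\phi M,\phi N)$.
\end{proposition}

\begin{proof}
By the last two lemmas, $M/\phi M\cong W(\phi M)$ is a direct sum of copies of $\Delta_i$. So $\Ext^t_{\Lambda'}(M/\phi M,N)=0$, for $t\geq1$, by (\ref{L:basic})(3). It follows that the restriction map
$$\Ext^t_{\Lambda'}(M,N)\longrightarrow\Ext^t_{\Lambda'}(\phi M,N)\cong\Ext^t_\Lambda(\phi M,\phi N)$$
is surjective for $t=0$ and bijective for $t\geq1$.

A morphism $g:M\to N$ with $\phi g=0$ factors through the $\Lambda$-module $M/\phi M$, so its image lies in $\phi N$. Hence $g'g=0$, for any $g':N\to N'$ with $\phi g'=0$.
\end{proof}

\begin{proposition}\label{P:dense}
For every $X\in\FF$, there is some $M\in\FF'$ with $\phi M=X$.
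\end{proposition}

\begin{proof}
Embed $X$ in an injective $\Lambda'$-module $E$. Then $X\subseteq\phi E$, and $\phi E$ is an injective $\Lambda$-module. By (\ref{L:W})(2), the map $\mu_E:E\to W(\phi E)$ is surjective with kernel $\phi E$. Regard $W(X)$ as a submodule of $W(\phi E)$, and put
$$L=\mu_E^{-1}(W(X))=\{m\in E\mid Im\subseteq X\}.$$
The quotient $L/X$ is annihilated by $I$. So we have an exact sequence of $\Lambda$-modules
$$0\longrightarrow\phi E/X\longrightarrow L/X\longrightarrow W(X)\longrightarrow0.$$
Since $\phi E$ is injective over $\Lambda$, we obtain from (\ref{L:W})(1) and (\ref{L:basic})(3) that
$$\Ext^1_\Lambda(W(X),\phi E/X)\cong\Ext^2_\Lambda(W(X),X)=0.$$
So the sequence splits. That is, there is a submodule $M$ of $L$ with $M\cap\phi E=X$ and $\mu_E(M)=W(X)$. Then $\phi M=X$, and $\mu_M$, which is the restriction of $\mu_E$, is surjective. By (\ref{L:crit}), we have $M\in\FF'$.
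\end{proof}

\begin{lemma}\label{L:bounds}
Let $V=\Delta_j^r$ and $c=1+r\dim_k\Delta_i$. For $M\in\FF'$ and $X=\phi M$, we have
$$\dim_kX\leq\dim_kM\leq c\dim_kX,\qquad \Endol(X)\leq\Endol(M)\leq c\Endol(X).$$
\end{lemma}

\begin{proof}
Put $R=\End_{\Lambda'}(M)$. By the naturality in (\ref{L:W}), the sequence
$$0\longrightarrow X\longrightarrow M\longrightarrow\Delta_i\otimes_k\Hom_\Lambda(V,X)\longrightarrow0$$
is an exact sequence of $R$-modules, where $R$ acts on the last term through $X$. Since $\Delta_j$ is cyclic, the $R$-module $\Hom_\Lambda(V,X)$ embeds in $X^r$. This gives the inequalities for dimensions, and also for lengths over $R$. The length of $X$ over $R$ is $\Endol(X)$, because $R\to\End_\Lambda(X)$ is surjective by (\ref{P:full}).
\end{proof}

\noindent{\bf Proof of (\ref{T:main}).} Take the algebra $\hL$ of (\ref{P:tower}). The kernel of $\hL\to\Lambda$ is nilpotent, because each step has a square-zero kernel.

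\medskip
\noindent(1): The statements on standard modules follow from (\ref{L:strat}) and (\ref{P:tower}). Since $\pd_{\hL}\Delta\leq1$, the functor $\Ext^1_{\hL}(\Delta,-)$ is right exact. So $\T$ is closed under factor modules and extensions.

\medskip
\noindent(2) and (3): The functor $\Phi$ is the composition of the functors $\phi$ associated to the $m$ elementary extensions. By (\ref{L:crit}), (\ref{P:full}) and (\ref{P:dense}), it restricts to an exact, full and dense functor $\widetilde{\T}\to\FF_\Lambda(\nb)$, with the stated isomorphisms of extension groups. The ideal of morphisms which it annihilates has $2^m$-th power zero.

If $\Phi g$ is invertible, its inverse has the form $\Phi g'$. Then $1-gg'$ and $1-g'g$ are nilpotent, so $g$ is invertible. Thus $\Phi$ is a representation equivalence.

The inequalities follow from (\ref{L:bounds}). They show that $M$ is finite-dimensional iff $\Phi M$ is so. Hence $\Phi$ restricts to a representation equivalence $\T\to\F_\Lambda(\nb)$.

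\medskip
\noindent(4): For $M\in\widetilde{\T}$, the map $\End_{\hL}(M)\to\End_\Lambda(\Phi M)$ is surjective with nilpotent kernel. Since idempotents lift modulo nilpotent ideals, $M$ is indecomposable iff $\Phi M$ is so. Together with (2) and (3), this gives the bijection for generic modules.

Let $0\to N\to E\stackrel{g}{\to}M\to0$ be an almost split sequence in $\T$. Its image under $\Phi$ is exact, with indecomposable ends. It does not split, because $\Phi$ is full and reflects isomorphisms. Every non-retraction in $\F_\Lambda(\nb)$ ending at $\Phi M$ is isomorphic to $\Phi h$, for some non-retraction $h$ in $\T$ ending at $M$. As $h$ factors through $g$, the morphism $\Phi h$ factors through $\Phi g$. So the image sequence is almost split. $\hfill\square$

\section{Passage to an open subcategory}

For a finite-dimensional algebra $\Sigma$, the functor $\Cok:\Pone(\Sigma)\to\Sigma\fmod$ is full and dense. The indecomposable objects of $\Pone(\Sigma)$ are the minimal presentations of the indecomposable modules, together with the objects $Q\to0$, where $Q$ is indecomposable projective.

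In general, the vanishing of $\Ext^1_\Sigma(U,\Cok q)$ need not be an open condition on $q$. The extension constructed in \S2 puts us in a case where it is.

\begin{lemma}\label{L:open}
Let $U\in\Sigma\fmod$ with $\pd_\Sigma U\leq1$. Then the objects $q$ with $\Ext^1_\Sigma(U,\Cok q)=0$ form an open subcategory of $\Pone(\Sigma)$.
\end{lemma}

\begin{proof}
This class is closed under isomorphisms, direct sums and direct summands. Since $\Ext^1_\Sigma(U,-)$ is right exact, the condition on $q:Q_1\to Q_0$ says that the linear map
$$\Ext^1_\Sigma(U,q):\Ext^1_\Sigma(U,Q_1)\longrightarrow\Ext^1_\Sigma(U,Q_0)$$
is surjective. This map depends linearly on $q$, so the condition is open.
\end{proof}

\noindent{\bf Proof of (\ref{T:matrix}).} (1): Put $\Sigma=\hL$, and define
$$\Op=\{q\in\Pone(\hL)\mid\Cok q\in\T\},\qquad \Psi=\Phi\Cok:\Op\longrightarrow\F_\Lambda(\nb).$$
The subcategory $\Op$ is open, by (\ref{T:main})(1) and (\ref{L:open}). By (\ref{T:main})(2) and the description of the indecomposables of $\Pone(\hL)$, the functor $\Psi$ is full and dense, the indecomposables which it annihilates are those of the form $Q\to0$, and it induces a bijection on the isoclasses of the others.

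Let $s=\dim_k\hL$. If $q$ is the minimal presentation of $M$, then
$$\dim_kM\leq|q|\leq(s+s^2)\dim_kM.$$
So the bounds for the ratios follow from (\ref{T:main})(3).

\medskip
\noindent(2): By the standardization theorem of Dlab and Ringel \cite{DR}, the category $\mathcal C$ is equivalent to the category $\F(\Delta)$ of a quasi-hereditary algebra. By Ringel duality \cite{R1}, the latter is equivalent to the category $\F(\nabla)$ of another quasi-hereditary algebra. Both equivalences are exact and match the indecomposable filtration factors. So they preserve the lengths of filtrations, and they change dimensions by bounded ratios. Now apply (1). $\hfill\square$

\section{Families of modules and the dichotomy}

We use the following standard notions, see \cite[(1.2)]{BPS1} and \cite[\S1]{BPS2}. A \emph{rational algebra} is a localization $k[x]_f$ with $f\neq0$, and \emph{almost every} means with the exception of finitely many isoclasses. Let $\mathcal C=\F_\Lambda(\nb)$.
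\begin{enumerate}
\item $\mathcal C$ is \emph{tame} iff, for each $d$, there are finitely many rational algebras $\Gamma_t$ and $\Lambda$-$\Gamma_t$-bimodules $Z_t$, free of finite rank over $\Gamma_t$, such that almost every $d$-dimensional indecomposable in $\mathcal C$ has the form $Z_t\otimes_{\Gamma_t}S$ with $S$ simple.
\item $\mathcal C$ is \emph{wild} iff there is a $\Lambda$-$k\langle x,y\rangle$-bimodule $Z$, free of finite rank over $k\langle x,y\rangle$, such that $Z\otimes_{k\langle x,y\rangle}-$ maps the finite-dimensional modules into $\mathcal C$ and preserves their indecomposability and isoclasses.
\item $\mathcal C$ is \emph{generically tame} iff it has only finitely many isoclasses of generic modules of each endolength.
\end{enumerate}

A \emph{family} in $\Pone(\Sigma)$ over a $k$-algebra $\Gamma$ is a morphism of $\Sigma$-$\Gamma$-bimodules
$$q:Q_1\otimes_k\Gamma\longrightarrow(\rad Q_0)\otimes_k\Gamma\subseteq Q_0\otimes_k\Gamma,$$
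where $Q_0$ and $Q_1$ are finitely generated projective $\Sigma$-modules. Each finite-dimensional $\Gamma$-module $S$ gives an object $q\otimes S$ of $\Pone(\Sigma)$.

Drozd and Greuel proved in \cite{DG} that every open subcategory of the representations of a free triangular bocs is tame or wild. We need the following case.

\begin{theorem}[Drozd--Greuel]\label{T:DG}
For an open subcategory $\Op$ of $\Pone(\Sigma)$, one of the following holds.
\begin{enumerate}
\item[(T)] For each $d$, there are finitely many families $q_t$ over rational algebras such that almost every indecomposable $q\in\Op$ with $|q|\leq d$ is isomorphic to some $q_t\otimes S$ with $S$ simple.
\item[(W)] There is a family $q$ over $k\langle x,y\rangle$ such that $q\otimes-$ maps the finite-dimensional modules into $\Op$ and preserves their indecomposability and isoclasses.
\end{enumerate}
\end{theorem}

In the rest of this section, $\Op$ and $\Psi$ are those of the proof of (\ref{T:matrix})(1).

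\begin{lemma}\label{L:fam}
Let $\Gamma$ be a finitely generated commutative $k$-algebra which is a domain. Let $q$ be a family over $\Gamma$ such that $q\otimes S\in\Op$, for some simple module $S$. Then there are a non-zero $h\in\Gamma$ and a $\Lambda$-$\Gamma_h$-bimodule $Z$, free of finite rank over $\Gamma_h$, such that
$$Z\otimes_{\Gamma_h}S\cong\Phi\Cok(q\otimes S),$$
for every finite-dimensional $\Gamma_h$-module $S$.
\end{lemma}

\begin{proof}
Since $\Op$ is open, after localizing $\Gamma$ we may assume that $q\otimes S\in\Op$, for all simple $S$. After localizing again, we may assume that $Y=\Cok q$ is free over $\Gamma$. Notice that $Y\otimes_\Gamma S=\Cok(q\otimes S)$.

Let $K$ be the kernel of $\hL\to\Lambda$. As $\Lambda\in\F_{\hL}(\Delta)$, the left $\hL$-module $K$ is projective, by (\ref{P:tower}). Therefore $\Hom_{\hL}(K,Y)$ is a finitely generated projective $\Gamma$-module, and its formation commutes with $-\otimes_\Gamma S$. Consider the morphism of bimodules
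$$\mu:Y\longrightarrow\Hom_{\hL}(K,Y),\qquad \mu(y)(z)=zy.$$
For every $S$, the map $\mu\otimes S$ has kernel $\Phi(Y\otimes_\Gamma S)$ and cokernel $\Ext^1_{\hL}(\Lambda,Y\otimes_\Gamma S)$. When $S$ is simple, we have $Y\otimes_\Gamma S\in\T$, so this cokernel vanishes. By Nakayama's lemma, $\mu$ is surjective, and hence it splits over $\Gamma$.

It follows that $Z=\Ker\mu$ is a $\Lambda$-$\Gamma$-bimodule, projective over $\Gamma$, with $Z\otimes_\Gamma S\cong\Ker(\mu\otimes S)$, for all $S$. One more localization makes it free.
\end{proof}

\noindent{\bf Proof of (\ref{C:dich}).} Apply (\ref{T:DG}) to $\Op$.

Assume (T), and fix $d$. By (\ref{T:matrix}), the $d$-dimensional indecomposables of $\F_\Lambda(\nb)$ have the form $\Psi q$, with $q$ indecomposable and $|q|$ bounded. Take the families $q_t$ for this bound, discard those with no value in $\Op$ at a simple module, and apply (\ref{L:fam}) to the others. Localizing a rational algebra removes only finitely many simple modules. So the resulting bimodules show that $\F_\Lambda(\nb)$ is tame.

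Assume (W), with the family $q:Q_1\otimes_k k\langle x,y\rangle\to Q_0\otimes_k k\langle x,y\rangle$. We have $Q_0\neq0$, since otherwise all one-dimensional modules would give the same object. So, for $S$ indecomposable, $q\otimes S$ is an indecomposable object which is not annihilated by $\Psi$. Hence $\Psi(q\otimes-)$ preserves indecomposability and isoclasses.

Apply (\ref{L:fam}) to the family induced by $q$ over $k[x,y]$. We obtain a $\Lambda$-$k[x,y]_h$-bimodule $Z$, free of finite rank on the right, whose tensor functor maps the finite-dimensional modules into $\F_\Lambda(\nb)$ and preserves their indecomposability and isoclasses. The algebra $k[x,y]_h$ is well known to be wild, see \cite{D} and \cite{BSZ}. That is, there is a $k[x,y]_h$-$k\langle x,y\rangle$-bimodule $B$, free of finite rank on the right, whose tensor functor preserves indecomposability and isoclasses of finite-dimensional modules. The bimodule $Z\otimes_{k[x,y]_h}B$ shows that $\F_\Lambda(\nb)$ is wild.

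The two cases exclude each other by the usual dimension count. A wild bimodule gives pairwise non-isomorphic indecomposables $X_p$ of one dimension, indexed algebraically by the points $p\in k^2$. For a bimodule $Z_t$ over a rational algebra, the pairs $(p,S)$ with $S$ simple and $X_p\cong Z_t\otimes S$ form a constructible set. It projects injectively to a curve, so its image in $k^2$ has dimension at most one. Finitely many such images, together with finitely many points, cannot cover $k^2$.

The same arguments apply to $\T$, with the same open subcategory $\Op$ and with the identity functor in place of $\Phi$. So $\T$ and $\F_\Lambda(\nb)$ are both tame in case (T) and both wild in case (W). The statement on generic tameness follows from (\ref{T:main})(3) and (4). $\hfill\square$

\section{Examples and final remarks}

\begin{remark}
For $n=1$, we have $\hL=\Lambda$ and $\Op=\Pone(\Lambda)$, and (\ref{T:matrix}) is Drozd's original construction. If the standard modules are simple, then $\hL$ is a hereditary algebra with quotient $\Lambda$.

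For an example between these extremes, let $\Lambda$ be the algebra with vertices $1,2,3$, arrows $a_l:l\to l+1$ and $b_l:l+1\to l$, for $l=1,2$, and relations
$$a_2a_1=0,\qquad b_1b_2=0,\qquad a_2b_2=0,\qquad a_1b_1=b_2a_2.$$
It is quasi-hereditary, with $\Omega_1\cong\Delta_2$ and $\Omega_2\cong\Delta_3$, and $\pd_\Lambda\Delta_1=2$. Omitting the relation $a_2a_1=0$ gives an elementary extension of type $(1,3)$, whose kernel has the basis $a_2a_1$, $b_2a_2a_1$. Over this algebra, the syzygy of $\Delta_1$ is the indecomposable projective at the vertex $2$. So it can be taken as $\hL$.
\end{remark}

\begin{remark}
By (\ref{T:main})(2), the passage from $\Lambda$ to $\hL$ changes none of the higher extension groups between the modules which we want to classify. In particular, the torsion class $\T$ still has all the second extensions of $\F_\Lambda(\nb)$. They stop appearing as equations when we pass to presentations, just as the relations of an algebra do in Drozd's construction. The role of $\hL$ is to make the condition of being filtered an open condition on presentations.
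\end{remark}

\begin{remark}\label{R:limits}
Theorem (\ref{T:main}) has no literal analogue for the category $\F(\Delta)$ of an arbitrary stratified algebra. If $\Lambda\neq k$ is local and $n=1$, then $\F(\Delta)=\add\Lambda$. A torsion class, or a torsion-free class, with only one indecomposable consists of the direct sums of copies of a simple module. So it admits no full and dense functor to $\add\Lambda$.

This example is no obstacle to (\ref{T:matrix}), where finitely many indecomposables may be annihilated. We do not know whether (\ref{T:matrix}) holds for all the homological systems considered in \cite{BPS1} and \cite{BPS2}.
\end{remark}

\end{document}
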